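\documentclass[oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\title[Sharp decay of mean curvature]{Sharp decay of mean curvature for mean convex regions with disconnected boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

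\begin{abstract}
Let $\Sigma$ be one of at least two boundary components of a connected mean convex region in $\R^{n+1}$. Xue and Ge proved that $\inf H_\Sigma=0$. We show that for $n\ge3$ a non-increasing function $h(|x|)\ge 0$ occurs as a lower bound for $H_\Sigma$ if and only if $\int rh(r)\,dr<\infty$. When a hyperplane separates two boundary components, we prove an integral inequality with the best constant. When none does, the infimum of $H_\Sigma$ on an annulus of radius $R$ is $O(R^{-3})$, and $3$ is the best exponent valid in all dimensions.
\end{abstract}

\maketitle

\section{Introduction}
By the halfspace theorem of Hoffman and Meeks \cite{HM}, slabs are the only connected mean convex regions in $\R^3$ with disconnected boundary. Higher dimensions allow many more such regions, but Gromov \cite[Conjecture 1]{Gromov} conjectured that the mean curvature still has infimum zero on every boundary component. This was proved independently by Xue \cite{Xue} and Ge \cite{Ge}. Xue showed further that the infimum over an annulus of radius $R$ is $o(R^{-2})$, and gave an example in which it has order $R^{-2}(\log R)^{-2}$. Here we find the exact threshold.

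\begin{theorem}\label{threshold}
Let $n\ge3$ and let $h\colon[0,\infty)\to[0,\infty)$ be non-increasing. There is a connected mean convex region in $\R^{n+1}$ with at least two boundary components, on one of which $H(x)\ge h(|x|)$, if and only if
\[
\int_0^\infty r\,h(r)\,dr<\infty .
\]
\end{theorem}

Gromov's conjecture is the case of constant $h$. The theorem also excludes the rate $r^{-2}(\log r)^{-1}$, and it allows $r^{-2}(\log r)^{-1-\eps}$ for every $\eps>0$. Our other results need some notation.

\begin{definition}
A \emph{region} is an open set $\Omega\subset\R^{n+1}$ lying on one side of its boundary, which is a smooth properly embedded hypersurface. We write $\nu$ for the inward unit normal and $H\nu$ for the mean curvature vector, so that $H=n$ for the unit ball. The region is \emph{mean convex} if $H\ge0$.

Let $\Sigma_1\ne\Sigma_2$ be boundary components of a connected region $\Omega$, with normals $\nu_j$ and mean curvatures $H_j$. Each $\Sigma_j$ divides $\R^{n+1}$ into two components. Let $E_j$ be the closure of the one that misses $\Omega$. The sets $E_1,E_2$ are disjoint and have connected interiors. Put
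\[
d_j(x)=\dist(x,E_j),\qquad \delta(r)=\dist(E_1\cap\ov{B_r},E_2),
\]
where $B_r$ is the ball of radius $r$ about the origin. We call $\delta$ the \emph{gap function}. A hyperplane is \emph{separating} if $E_1$ and $E_2$ lie in opposite closed halfspaces bounded by it. Finally, $\inf_KH_j$ is the infimum over $\Sigma_j\cap K$, and $A_{\beta,R}=\{\beta R<|x|<R\}$ for $0<\beta<1$.
\end{definition}

The necessity in Theorem \ref{threshold} follows from the next result. Its hypothesis is the one under which the bound $o(R^{-2})$ is proved in \cite[Theorem 1.5]{Xue}.

\begin{theorem}\label{annuli}
Let $\Omega\subset\R^{n+1}$ be a connected region with boundary components $\Sigma_1\neq\Sigma_2$ such that $\inf H_1+\inf H_2\ge0$, and let $0<\beta<1$. Then both $\Sigma_j$ meet $A_{\beta,R}$ for all large $R$, and
\[
\int^\infty R\Big(\inf_{A_{\beta,R}}H_1+\inf_{A_{\beta,R}}H_2\Big)\,dR<\infty .
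\]
\end{theorem}

More is true for mean convex regions. Decay near the threshold forces a separating hyperplane, and when there is one, annuli can be replaced by single spheres.

\begin{theorem}\label{dichotomy}
Let $n\ge2$ and let $\Omega\subset\R^{n+1}$ be a connected mean convex region with boundary components $\Sigma_1\neq\Sigma_2$.
\begin{enumerate}
\item[(i)] If there is a separating hyperplane, place the origin anywhere on it. Then for $j=1,2$,
\[
\int_{d_j(0)}^\infty r\,\min_{\partial B_r}H_j\,dr\le(n-2)\,d_j(0).
\]
\item[(ii)] If there is no separating hyperplane, then for every $0<\beta<1$, as $R\to\infty$,
\[
\delta(R)=O(R^{-1}),\qquad \inf_{A_{\beta,R}}H_1+\inf_{A_{\beta,R}}H_2=O(R^{-3}).
\]
\end{enumerate}
\end{theorem}

\begin{corollary}\label{thin}
Let $\Omega$ be as in Theorem \ref{dichotomy}. For every $0<\theta<1$ and $j=1,2$,
\[
\int^\infty R\inf_{\{R<|x|<R+R^\theta\}}H_j\,dR<\infty .
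\]
If $n\le6$, then case \textup{(i)} always occurs, and so its inequality holds for every such region.
\end{corollary}

The existence of the hyperplane for $n\le6$ is a standard consequence of the stable Bernstein theorem, whose last case is due to Hong, Li and Wang \cite{HLW}. The following examples show in what sense the results are optimal.

\begin{example}\label{ex-rot}
Let $n\ge3$ and $a\ge0$. Let $\kappa\ge0$, $\kappa\not\equiv0$, be a smooth function on $[0,\infty)$ which is constant near $0$, with $\int\kappa\le\frac12$ and $\int s\kappa(s)\,ds<\infty$. Put
\[
\sigma(s)=s^{1-n}\int_0^st^{n-1}\kappa(t)\,dt\le\frac12,\qquad
w(s)=a+\int_s^\infty\frac{\sigma}{\sqrt{1-\sigma^2}} .
\]
The last integral converges because $\int_0^\infty\sigma=\frac1{n-2}\int_0^\infty s\kappa\,ds$. The region $\{(x',z)\in\R^n\times\R:|z|<w(|x'|)\}$ has two boundary components, and $H=\kappa(|x'|)$ on both.

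Now take $a=0$ and $\kappa=\eps\kappa_0$, with $\kappa_0$ compactly supported in $(0,\infty)$. For small $\eps$ the function $r=\sqrt{s^2+w^2}$ increases with $s$, so $d_j(0)=w(0)$. Both sides of the inequality in Theorem \ref{dichotomy}(i) then equal $\eps\int s\kappa_0\,ds+O(\eps^3)$. Thus the constant $n-2$ is optimal.
\end{example}

\begin{example}\label{ex-cone}
This example is modelled on the subcalibration of the Simons cone in \cite{DP}. Let $n+1=2p$, write $x=(x',x'')\in\R^p\times\R^p$, and for $b>0$ put
\[
r=|x|,\qquad q=\frac{|x'|^2-|x''|^2}{r^2},\qquad f=r^{2+b}q,\qquad \Omega=\{|f|<1\}.
\]
We have $Df=r^bY$ with $Y=D(r^2q)+bqx$. With $B=b(b+4)$,
\begin{gather*}
|Y|^2=r^2(4+Bq^2),\qquad \Div Y=(n+1)bq,\\
Y\cdot Dr^2=2(b+2)qr^2,\qquad Y\cdot Dq=4(1-q^2).
\end{gather*}
Hence
\[
\Div\frac{Y}{|Y|}=\frac qr\cdot\frac{(nb-2)(4+Bq^2)-4B(1-q^2)}{(4+Bq^2)^{3/2}} .
\]
Suppose $nb-2>B$. On the two boundary components $\{f=\pm1\}$ we have $|q|=r^{-2-b}$, so $H$ is positive and comparable to $r^{-3-b}$. Also $\delta(R)\ge cR^{-1-b}$, since $|Df|\le Cr^{1+b}$. Each $E_j$ is invariant under $x\mapsto-x$, so there is no separating hyperplane.

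The condition $nb-2>B$ holds for $n=7$ and $1<b<2$, and it holds for any given $b>0$ once $n$ is large. So case (ii) occurs in $\R^8$, and neither exponent in (ii) can be improved to one independent of $n$.
\end{example}

\begin{remark}
Two questions remain open, both in case (ii) with $n\ge7$. We do not know whether the integral in (i) is still finite. Corollary \ref{thin} is our substitute for this. We also do not determine the best exponent for each fixed $n$. For odd $n$, Example \ref{ex-cone} places it between $3$ and $3+O(1/n)$.
\end{remark}

\subsection*{Ideas of the proof}
Theorem \ref{annuli} comes from the second variation of a localized distance between the two components, as in \cite{Ge} and \cite{Xue}. Related differential inequalities for the distance between minimal hypersurfaces appear in \cite{CM}. Before localizing, we subtract almost the whole gap at the outer radius. The mean curvature on an annulus is then controlled by the amount by which $\delta$ drops across that annulus, and these drops have a finite sum.

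For Theorem \ref{dichotomy}(i) we slide rotational caps under $E_1$, in the tradition of \cite{HM}. The caps solve a modified prescribed mean curvature equation. The modification keeps them from becoming vertical and loses nothing in the constant.

For Theorem \ref{dichotomy}(ii) we use the framework of Chen, Gao and Ge \cite{CGG}, who found hyperplanes in periodic mean convex regions. One constructs a graph over $\Omega$ whose heights on $\Sigma_1$ and $\Sigma_2$ are far apart, and shows that its curvature is small on average. Our barriers, our local area bound and the passage from small average curvature to a hyperplane are adapted from their paper. Their curvature bound relies on the cubic volume growth of the quotient space, which has no counterpart here. Instead we bound the slope of the graph in terms of the gap, and we prove a pointwise curvature estimate that needs no area bound.

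\section{Properties of the gap function}
Only the two chosen components will play a role, so from now on we replace $\Omega$ by $\R^{n+1}\setminus(E_1\cup E_2)$. Fix $r_0>0$ with $E_1\cap\ov{B_{r_0}}\ne\emptyset$. On $[r_0,\infty)$ the function $\delta$ is positive and non-increasing. The letter $D$ denotes Euclidean derivatives.

\begin{lemma}\label{two-point}
Suppose $|x-y|-\psi(x)$, restricted to $E_1\times E_2$, has a local minimum at $(x_0,y_0)$, where $\psi$ is smooth and $|D\psi(x_0)|\le\frac12$. Then $x_0\in\Sigma_1$, $y_0\in\Sigma_2$, and for some $\lambda\in[\frac12,\frac32]$,
\[
\lambda\big(H_1(x_0)+H_2(y_0)\big)\le-\tr_{T_{x_0}\Sigma_1}D^2\psi+\frac{9n\,|D\psi(x_0)|^2}{|x_0-y_0|}.
\]
\end{lemma}

\begin{proof}
Put $\rho=|x_0-y_0|$, $e=(y_0-x_0)/\rho$ and $p=|D\psi(x_0)|$. The gradients in $x$ and $y$ are $-e-D\psi$ and $e$. Neither vanishes, so $x_0$ and $y_0$ are boundary points, and
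\[
e+D\psi(x_0)=\lambda\nu_1(x_0),\qquad e=-\nu_2(y_0),\qquad |\lambda-1|\le p .
\]
In particular $|\nu_1-e|\le2p$. Let $O$ be the rotation in the plane of $\nu_1$ and $e$ that takes $\nu_1$ to $e$. It maps $T_{x_0}\Sigma_1$ onto $T_{y_0}\Sigma_2$, and $\|O-I\|\le2p$.

Let $e_1,\dots,e_n$ be an orthonormal basis of $T_{x_0}\Sigma_1$. Move $x$ and $y$ along geodesics of $\Sigma_1$ and $\Sigma_2$ with initial velocities $e_i$ and $\sqrt\lambda\,Oe_i$. These velocities differ by at most $3p$, so the second derivative test gives
\[
0\le\frac{9p^2}{\rho}-D^2\psi(e_i,e_i)-\lambda\,\nu_1\cdot\ddot x-\nu_2\cdot\ddot y .
\]
Now sum over $i$. The accelerations $\ddot x$ add up to $H_1\nu_1$, and the accelerations $\ddot y$ add up to $\lambda H_2\nu_2$.
\end{proof}

\begin{proposition}\label{drop}
Suppose $\inf H_1+\inf H_2\ge0$. There is $C=C(n)$ with the following property. If $r\ge r_0$ and $\ell\ge C\delta(r_0)$, then both $\Sigma_j$ meet $A=\{r<|x|<r+\ell\}$, and
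\[
\inf_AH_1+\inf_AH_2\le C\,\frac{\delta(r)-\delta(r+\ell)}{\ell^2}.
\]
\end{proposition}

\begin{proof}
Let $R=r+\ell$. Fix a smooth $\xi\colon\R\to[0,1]$ equal to $1$ on $(-\infty,\frac13]$ and to $0$ on $[\frac23,\infty)$, and put
\[
\chi(x)=\Big(1+\frac{|x|^2}{20R^2}\Big)\,\xi\Big(\frac{|x|-r}{\ell}\Big)^2 .
\]
Then $0\le\chi\le2$, and $|D^2\chi|+|D\chi|^2/\chi\le C\ell^{-2}$ where $\chi>0$.

Let $0<a<\delta(R)$. The function $(d_2-a)/\chi$ on $E_1\cap\{\chi>0\}$ has numerator at least $\delta(R)-a$, so it attains a minimum $t>0$ at some point $x_0$. Since $\chi\ge1$ on $\ov{B_r}$, we have $t\le\delta(r)-a$. Let $y_0$ be a point of $E_2$ nearest to $x_0$. Then $|x-y|-t\chi(x)$ has a local minimum on $E_1\times E_2$ at $(x_0,y_0)$, and
\[
t\chi(x_0)\le|x_0-y_0|=a+t\chi(x_0)\le2\delta(r_0).
\]
If $\ell/\delta(r_0)$ is large enough, then $t|D\chi|\le\frac12$ and $|x_0-y_0|<\ell/3$. Lemma \ref{two-point} gives
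\begin{equation}\label{contact}
0\le\lambda\big(H_1(x_0)+H_2(y_0)\big)\le t\Big(-\tr_{T_{x_0}\Sigma_1}D^2\chi+9n\frac{|D\chi|^2}{\chi}(x_0)\Big).
\end{equation}

If $|x_0|\le r+\ell/3$, the last bracket is at most $(-\frac n{10}+\frac{9n}{100})R^{-2}<0$, which is impossible. Hence $r+\ell/3<|x_0|<r+2\ell/3$, and both $x_0$ and $y_0$ lie in $A$. By \eqref{contact},
\[
\inf_AH_1+\inf_AH_2\le C\ell^{-2}\big(\delta(r)-a\big).
\]
Let $a\to\delta(R)$.
\end{proof}

\section{Main estimate}
In this section $H_1,H_2\ge0$. Our goal is the following.

\begin{theorem}[Main estimate]\label{main-est}
If there is no separating hyperplane, then $\delta(R)=O(R^{-1})$ as $R\to\infty$.
\end{theorem}

\subsection{Construction of minimal graphs}
For large $R$ put
\[
m=\delta(5R),\qquad L=\frac{R}{\sqrt{n+1}},\qquad U=\Omega\cap B_{4R}.
\]
Since $\delta$ is bounded, we may assume $m\le L$. Points of $\R^{n+2}$ are written $(x,z)$ with $x\in\R^{n+1}$. The graph $\Gamma$ of a function $u$ has upward unit normal $\omega=(\omega',v)$, where $v=(1+|Du|^2)^{-1/2}$. Its area element is $dS=v^{-1}dx$ and its second fundamental form is $\II$. We write $\Gamma_K$ for the part of $\Gamma$ over $B_K$. If $\Gamma$ is minimal, then $\Delta v+|\II|^2v=0$ on $\Gamma$.

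\begin{lemma}\label{graph}
There is a solution $u\colon U\to[0,L]$ of the minimal surface equation which is $C^1$ up to $\partial\Omega\cap B_{4R}$, equals $0$ on $\Sigma_1$ and $L$ on $\Sigma_2$, and satisfies
\begin{equation}\label{slope}
v\ge\frac{m}{6L}\qquad\text{in }\Omega\cap B_R .
\end{equation}
For each fixed $K$ there is $C_K$, independent of $R$, such that for large $R$
\begin{equation}\label{area}
\operatorname{Area}(\Gamma_K)\le C_KL .
\end{equation}
\end{lemma}

\begin{proof}
\emph{Barriers.} Let $\phi(t)=L\big(1-(1-t/m)_+^2\big)$, and put
\[
\ov u=\phi(d_1),\qquad\underline u=L-\phi(d_2).
\]
In $B_{4R}$ we have $d_1+d_2\ge m$, because either $d_1>R\ge m$ or a nearest point of $E_1$ lies in $\ov{B_{5R}}$. Since $\phi(t)\ge L\min\{1,t/m\}$, it follows that $0\le\underline u\le\ov u\le L$ in $U$.

Let $w$ solve the minimal surface equation in a ball $B\Subset U$, with $w\le\ov u$ on $\partial B$. We claim that $w\le\ov u$ in $B$. Otherwise $w-\ov u$ has a positive maximum at some $x_0\in B$. As $w\le L$, we have $0<d_1(x_0)<m$. Let $y_0\in\Sigma_1$ be nearest to $x_0$ and let $e=\nu_1(y_0)$. The function $w(x)-\phi(|x-y|)$ on $B\times\Sigma_1$ has a maximum at $(x_0,y_0)$. Varying $x$ alone gives
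\[
Dw(x_0)=\phi'e,\qquad w_{ee}(x_0)\le\phi''<0,
\]
where $\phi'>0$ and $\phi''$ are evaluated at $d_1(x_0)$. Varying $y$ with $x-y$ fixed gives $\tr_{e^\perp}D^2w(x_0)+\phi'H_1(y_0)\le0$. These inequalities contradict the minimal surface equation, which at $x_0$ reads
\[
\tr_{e^\perp}D^2w+\frac{w_{ee}}{1+\phi'^2}=0 .
\]
So $\ov u$ is a supersolution. By symmetry, $\underline u$ is a subsolution.

\emph{Existence.} The Dirichlet problem on a ball is solvable for continuous data, and bounded solutions satisfy interior derivative estimates \cite[Chapter 16]{GT}. Perron's method therefore gives a smooth solution $u$ on $U$ with $\underline u\le u\le\ov u$. In particular,
\begin{equation}\label{bdry}
0\le u\le\frac{2L}{m}d_1,\qquad 0\le L-u\le\frac{2L}{m}d_2 .
\end{equation}
By \eqref{bdry} and the interior gradient estimate, $u$ is locally Lipschitz up to $\partial\Omega\cap B_{4R}$. It thus solves a locally uniformly elliptic equation in divergence form, with constant values on smooth pieces of the boundary. Such a solution is $C^{1,\alpha}$ up to these pieces \cite{Lieberman}. On them \eqref{bdry} gives $|Du|\le2L/m$, and hence $v\ge v_0:=m/(3L)$.

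\emph{The slope bound.} As in \cite{Korevaar}, we use the height to localize. Let
\[
G=4R^2+(2n+1)z^2-|x|^2 .
\]
On $\Gamma$ we have $G\le6R^2-|x|^2$. From $\Delta(|x|^2+z^2)=2(n+1)$ and $\Delta z^2=2(1-v^2)$ we get
\[
\Delta G=2(n+1)(1-2v^2).
\]
The function $v-v_0G/(6R^2)$ is non-negative on the boundary of $\Gamma_{3R}$. At a negative interior minimum we would have $v<v_0\le\frac13$, so $\Delta G>0$, while $\Delta v\le0$. This is impossible. Thus $v\ge v_0G/(6R^2)$ on $\Gamma_{3R}$. Since $G\ge3R^2$ on $\Gamma_R$, we obtain \eqref{slope}.

\emph{The area bound.} Fix $\zeta\in C_c^\infty(\R^{n+1})$ with $0\le\zeta\le1$ and $\zeta=1$ on $B_K$. Multiply $\Div(vDu)=0$ by $\zeta u$ and integrate by parts. Since $v|Du|\le1$, for large $R$ we get
\[
\int_U\zeta v|Du|^2\,dx\le L\int|D\zeta|\,dx+L\int_{\Sigma_2}\zeta .
\]
Together with $v^{-1}\le1+v|Du|^2$, this gives \eqref{area}.
\end{proof}

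\subsection{Curvature of the graphs}
For minimal graphs over a ball, the next estimate is due to Ecker and Huisken \cite{EH}; see \cite{CNS,Lynch} for related estimates. The proof in \cite{EH} uses the Euclidean area growth of such graphs. We have no such bound for $\Gamma$ at scale $R$, so we argue by the maximum principle.

\begin{lemma}\label{curvature}
Let $k\ge2$, let $N\subset\R^{k+1}$ be a smooth minimal hypersurface without boundary, and let $p\in N$. Suppose $N\cap\ov{B_s(p)}$ is compact, and that $v>0$ solves $\Delta v+|\II|^2v=0$ on $N$. Then
\[
|\II|(p)\le\frac{48k}{s}\cdot\frac{v(p)}{\inf_{N\cap B_s(p)}v}.
\]
\end{lemma}

\begin{proof}
We may assume $s=1$ and $p=0$. Let $\eta$ be $1$ minus the squared distance to the origin, and let $F=|\II|+1$. The function $\eta^2F/v$ attains its maximum on $N\cap\ov{B_1}$ at a point $q$ with $\eta(q)>0$. It suffices to show that $\eta^2F\le48k$ at $q$. We may therefore assume $|\II|(q)\ge1$, so that $F$ is smooth near $q$.

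The refined Simons inequality \cite{SSY} states that
\[
|\II|\,\Delta|\II|+|\II|^4\ge\tfrac2k\big|\nabla|\II|\big|^2 .
\]
With $X=\nabla\log F$ and $Y=2\nabla\log\eta$, we have near $q$
\begin{gather*}
\Delta\log F\ge-\frac{|\II|^3}{F}-\Big(1-\frac2k\Big)|X|^2,\qquad
\Delta\log v=-|\II|^2-|\nabla\log v|^2,\\
2\Delta\log\eta\ge-\frac{4k+8}{\eta^2},\qquad |Y|^2\le\frac{16}{\eta^2}.
\end{gather*}
At $q$ we also have $\nabla\log v=X+Y$ and $\Delta\log(\eta^2F/v)\le0$. Since $|\II|^2-|\II|^3/F=|\II|^2/F\ge F/4$ there,
\begin{align*}
0&\ge\frac F4+|X+Y|^2-\Big(1-\frac2k\Big)|X|^2-\frac{4k+8}{\eta^2}\\
&\ge\frac F4-\Big(\frac k2-1\Big)|Y|^2-\frac{4k+8}{\eta^2}\ \ge\ \frac F4-\frac{12k}{\eta^2}.\qedhere
\end{align*}
\end{proof}

Now let $p=(x,z)\in\Gamma$ with $|x|\le R/2$ and $L/3\le z\le2L/3$. The closed ball of radius $L/4$ about $p$ lies in $B_R\times(0,L)$, so it misses the boundary of $\Gamma$. Lemma \ref{curvature} and \eqref{slope} give
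\begin{equation}\label{pointwise}
|\II|\le\frac{C(n)}{m}\,v\qquad\text{on }\Gamma\cap\{|x|\le R/2,\ L/3\le z\le2L/3\}.
\end{equation}

\subsection{The estimate}
\begin{proof}[Proof of Theorem \ref{main-est}]
Suppose $\delta(R)$ is not $O(R^{-1})$. Then $Lm\to\infty$ along some sequence $R\to\infty$, and all limits below are taken along this sequence. We will find a separating hyperplane.

Fix a non-negative $\vartheta\in C_c^\infty((\frac13,\frac23))$ with $\int\vartheta=1$. Define measures $\mu_R$ on $\R^{n+1}\times S^{n+1}$ by
\[
\int\varphi\,d\mu_R=\frac1L\int_\Gamma\vartheta(z/L)\,\varphi(x,\omega)\,dS .
\]
By \eqref{area} they are locally uniformly bounded, so a subsequence converges weakly to a Radon measure $\mu$. Since $v>0$ on $\Gamma$ and $\int_{\Gamma_K}v\,dS\le|B_K|$, the last component of $\omega$ vanishes on the support of $\mu$. We may thus regard $\mu$ as a measure on $\R^{n+1}\times S^n$, supported in $\ov\Omega\times S^n$.

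Let $e\in\R^{n+1}$, and let $\varphi$ be smooth with compact support in $B_K\times S^{n+1}$. The tangential part $e^\top$ of $(e,0)$ is divergence free on $\Gamma$. For large $R$ the function $\vartheta(z/L)\varphi(x,\omega)$ has compact support in $\Gamma$, so
\[
\int_\Gamma e^\top\cdot\nabla\big(\vartheta(z/L)\varphi(x,\omega)\big)\,dS=0 .
\]
Differentiating $\vartheta(z/L)$ produces a factor $1/L$, and differentiating $\omega$ produces a factor $|\II|$. By \eqref{area} and \eqref{pointwise},
\[
\Big|\int\big(e-(e\cdot\omega')\omega'\big)\cdot D_x\varphi\,d\mu_R\Big|
\le\frac CL\int_{\Gamma_K}\Big(\frac1L+\frac vm\Big)dS\le\frac CL+\frac{C}{Lm}\longrightarrow0,
\]
with constants independent of $R$. Hence $\mu$ is invariant under each of the flows
\[
(x,\omega)\mapsto\big(x+t(e-(e\cdot\omega)\omega),\,\omega\big).
\]
It follows that for every $(x,\omega)$ in the support of $\mu$, the whole hyperplane $x+\omega^\perp$ lies in $\ov\Omega$.

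Choose closed balls $\ov{B_s(a_j)}$ in the interiors of the $E_j$. Let $T$ be the compact cylinder formed by the segments $[a_1+b,a_2+b]$ with $b\perp a_2-a_1$ and $|b|\le s$. Extend $u$ by $0$ on $E_1$ and by $L$ on $E_2$. For large $R$ it is Lipschitz on $T$, and it goes from $0$ to $L$ along each segment. Therefore
\[
\mu_R(T\times S^{n+1})\ge\frac1L\int_T\vartheta(u/L)|Du|\,dx\ge c(n)s^n .
\]
So $\mu(T\times S^n)>0$, and some hyperplane $P\subset\ov\Omega$ meets one of the segments. The interiors of $E_1$ and $E_2$ are connected and miss $P$. They contain the two endpoints of that segment, so they lie on opposite sides of $P$.
\end{proof}

\section{Proof of the theorems}
\begin{proof}[Proof of Theorem \ref{annuli}]
Proposition \ref{drop} with $r=\beta R$ and $\ell=(1-\beta)R$ shows that, for all $R$ beyond some $R_0$, both $\Sigma_j$ meet $A_{\beta,R}$ and
\begin{equation}\label{annulus-drop}
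0\le\inf_{A_{\beta,R}}H_1+\inf_{A_{\beta,R}}H_2\le C(n,\beta)\,\frac{\delta(\beta R)-\delta(R)}{R^2}.
\end{equation}
It remains to observe that
\[
\int_{R_0}^\infty\big(\delta(\beta R)-\delta(R)\big)\frac{dR}{R}\le\int_{\beta R_0}^{R_0}\delta(R)\frac{dR}R<\infty .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{threshold}]
If $H_1\ge h(|x|)$ and $H_2\ge0$, then $\inf_{A_{\beta,R}}H_1+\inf_{A_{\beta,R}}H_2\ge h(R)$. Theorem \ref{annuli} gives $\int rh\,dr<\infty$.

Conversely, suppose this integral is finite. We may assume $h>0$, by adding $e^{-r}$. For $a\ge1$, let $\kappa$ be the convolution of $s\mapsto h(\max\{s-1,a\})$ with a mollifier supported in $[-1,1]$. Then $\kappa$ is constant near $0$, $\kappa(s)\ge h(\max\{s,a\})$, and $\int s\kappa\,ds<\infty$. Moreover
\[
\int_0^\infty\kappa\le(a+2)h(a)+\int_a^\infty h\le\frac12
\]
for large $a$. On the boundary of the region in Example \ref{ex-rot} we have $|x|\ge\max\{|x'|,a\}$, and so $H=\kappa(|x'|)\ge h(|x|)$.
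\end{proof}

\begin{proof}[Proof of Theorem \ref{dichotomy}]
Part (ii) follows from Theorem \ref{main-est} and \eqref{annulus-drop}.

For (i), take $j=1$. Write points as $(x',z)\in\R^n\times\R$ with $E_1\subset\{z\ge0\}$, and put $d=d_1(0)$. The hypersurface $\Sigma_1$ is connected, and it is unbounded by Theorem \ref{annuli}. So $h(r)=\min_{\partial B_r}H_1$ is defined for $r\ge d$. This function is non-negative and lower semicontinuous. It therefore suffices to prove $\int r\kappa\,dr\le(n-2)d$ for every smooth $\kappa$ with compact support in $(d,\infty)$ and $0\le\kappa\le h$ there.

Suppose this fails for some $\kappa$. Choose $\eta>0$ so small that $\kappa=0$ on $[0,d+2\eta]$ and
\begin{equation}\label{too-big}
\int_0^\infty r\kappa(r)\,dr>(d+\eta)(n-2+2\eta\max\kappa).
\end{equation}

\emph{Step 1: the caps.} For $t\in[-\eta/2,d]$, let $w=w_t(s)$ solve
\begin{equation}\label{ode}
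(s^{n-1}\sigma)'=s^{n-2}\kappa(r)\,g,
\end{equation}
where
\[
\sigma=\frac{-w'}{\sqrt{1+w'^2}},\qquad r=\sqrt{s^2+w^2},\qquad g=s+(w+2\eta)w'.
\]
We take $w\equiv t$ on $[0,\eta]$, where $\kappa(r)=0$, and we follow the solution as long as $w\ge-\eta$.

We claim that $g>0$ for $s>0$. As long as this holds, $s^{n-1}\sigma$ is non-decreasing, so $\sigma\ge0$. At a first zero of $g$, equation \eqref{ode} would give $\sigma'\le0$, that is, $w''\ge0$. Then $g'=1+w'^2+(w+2\eta)w''>0$, which is impossible at a first zero. This proves the claim. Consequently, for $s>0$,
\[
-s/\eta<w'\le0,\qquad 0<g\le s,\qquad rr'=g-2\eta w'>0 .
\]
The first bound shows that the solution exists as long as $w\ge-\eta$. By the second, the mean curvature of the graph $z=w(|x'|)$ with respect to its downward normal is
\begin{equation}\label{cap-H}
s^{1-n}(s^{n-1}\sigma)'=\kappa(r)\,g/s\le\kappa(r).
\end{equation}

\emph{Step 2: every cap reaches the height $-\eta$.} Put $Q=(n-2)w-s\sigma$. Since $w'+\sigma\le0$,
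\[
Q'=(n-2)(w'+\sigma)-\kappa(r)g\le-\kappa(r)\,rr'+2\eta\kappa(r)|w'| .
\]
Suppose $w>-\eta$ for all $s$. For large $s$ we have $\sigma=cs^{1-n}$, and if $n=2$ the lower bound on $w$ forces $c=0$. So $s\sigma\to0$, and $\lim Q\ge-(n-2)\eta$. Also $Q(0)\le(n-2)d$ and $\int|w'|\le d+\eta$. Integrating the inequality for $Q'$ now contradicts \eqref{too-big}.

Thus $w_t$ first reaches $-\eta$ at a finite radius $s_t$. There $w_t'<0$, because $s^{n-1}\sigma$ is non-decreasing and not identically zero. Hence $s_t$ is continuous in $t$, and so is the family of compact sets
\[
W_t=\{(x',z):|x'|\le s_t,\ -\eta\le z\le w_t(|x'|)\}.
\]

\emph{Step 3: sliding.} The set $W_{-\eta/2}$ lies in $\{z<0\}$, so it misses $E_1$. Along the graph of $w_d$ we have $r\ge d$. Hence $W_d$ contains the half ball $\ov{B_d}\cap\{z\ge0\}$, and so it meets $E_1$.

Let $t$ be the first parameter for which $W_t$ meets $E_1$. Then $E_1$ misses the interior and the base of $W_t$. So $\Sigma_1$ touches the cap $S=\{z=w_t(|x'|),\ |x'|<s_t\}$ from above, and $\nu_1$ is the downward normal at each contact point. On $\Sigma_1$ the mean curvature is at least $\kappa(|x|)$, and on $S$ it is at most $\kappa(|x|)$ by \eqref{cap-H}. Since $\kappa$ is smooth, the strong maximum principle shows that $S\cap E_1$ is open in $S$. It is also closed, so $S\subset E_1$. This is a contradiction, because $S$ has points with $z<0$.
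\end{proof}

\begin{proof}[Proof of Corollary \ref{thin}]
In case (i), fix a point $o$ on a separating hyperplane. For large $R$ the annulus $\{R<|x|<R+R^\theta\}$ contains the sphere of radius $R+|o|+1$ about $o$. So the integral converges by Theorem \ref{dichotomy}(i).

In case (ii), apply Proposition \ref{drop} with $r=R\in[2^k,2^{k+1}]$ and $\ell=2^{k\theta}$. For large $k$, this range of $R$ contributes at most
\[
\frac{C2^k}{\ell^2}\int_{2^k}^{2^{k+1}}\big(\delta(R)-\delta(R+\ell)\big)\,dR\le\frac{C2^k\delta(2^k)}{\ell}\le C2^{-k\theta},
\]
which is summable.

Finally let $n\le6$. We recall the standard argument that produces the hyperplane. Fix a segment joining the interiors of $E_1$ and $E_2$. For large $R$, minimize perimeter among sets that contain $E_1$, miss the interior of $E_2$, and agree with $E_1$ outside $B_R$. The boundary $M_R$ of a minimizer in $B_R$ lies in $\ov\Omega$ and meets the segment. It is almost minimizing, hence of class $C^{1,\alpha}$ as $n\le6$ \cite{Tamanini}. By the strong maximum principle, a component of $M_R$ that touches $\partial\Omega$ lies in $\partial\Omega$ and is minimal. So $M_R$ is smooth, two-sided and minimal. It is also stable, since it suffices to test stability with variations of one sign.

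Complete connected two-sided stable minimal hypersurfaces in $\R^{n+1}$ are hyperplanes for $n\le6$; see \cite{HLW} and the earlier work cited there. By the usual blow-up argument, $|\II|\le C/R$ on $M_R\cap B_{R/2}$. As $R\to\infty$, sheets of $M_R$ through the segment therefore subconverge to a hyperplane in $\ov\Omega$ that meets the segment. As at the end of the proof of Theorem \ref{main-est}, this hyperplane is separating.
\end{proof}

\end{document}
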